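\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FL}{\mathbf{FL}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\W}{\mathrm{(W)}}

\begin{document}

\title[Two-element quotients and Dean's problem]{Two-element quotients rule out an infinite ascending chain of copies of \texorpdfstring{$\FL(3)$}{FL(3)} in a free lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a free lattice, every ascending chain of sublattices isomorphic to $\FL(3)$ is eventually constant. This answer to a question of R.~A.~Dean is due to DeMeo and Freese and, for free sublattices of any bounded rank, to Lupini. We prove the general statement in about a page, quoting only Whitman's condition. The union of the chain has finitely many homomorphisms to the two-element lattice, so one member of the chain realizes every combination of their values that occurs. Whitman's condition then forces that member to contain the free generators of all the later ones. The proof needs no canonical forms, no self-embeddings and no calculation in $\FL(3)$.
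\end{abstract}

\maketitle

\section{The problem, its solutions, and the theorem}
\label{sec:problem}

We write $\FL(X)$ for the lattice freely generated by a set $X$, and $\FL(n)$ when $X$ has $n$ elements. A lattice is \emph{free of rank $n$}, or a \emph{copy of $\FL(n)$}, if it is isomorphic to $\FL(n)$. Soon after the book of Freese, Je\v{z}ek and Nation \cite{FJN} appeared, R.~A.~Dean put this question to Freese.

\begin{quote}
\textbf{Dean's problem}. Can copies of $\FL(3)$ form an infinite chain $L_0 \subsetneq L_1 \subsetneq L_2 \subsetneq \cdots$ of sublattices of one free lattice?
\end{quote}

Freese gave an incomplete argument for a negative answer in notes of 1997 \cite{Freese1997}, and published the question in \cite[p.~578]{FreeseAppendixG}. It was settled twice in 2026, by DeMeo and Freese \cite[Theorem~H]{DF} and by Lupini \cite[Theorem~1.1]{Lupini}, whose statement allows any finite bound on the rank. We give a short proof of the theorem in that generality.

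\begin{thmB}[Dean's problem]
Let $r$ be a positive integer. A free lattice has no infinite strictly ascending chain of free sublattices of rank at most $r$. In particular, it has no such chain of copies of $\FL(3)$.
\end{thmB}

\subsection{The earlier proofs}

As in \cite{DF}, the members of a chain are called its \emph{links}. DeMeo and Freese turn the inclusions between links into self-embeddings of $\FL(3)$. They show that embeddings do not decrease the depth of canonical forms, and from this they extract three proper self-embeddings, each fixing the images of the earlier ones pointwise. They exclude this configuration by a study of fixed points, which passes through inflationary powers, a classification of fourteen elements of $\FL(3)$, and a theorem that produces a fixed generator. This second half of their argument is particular to rank three. Their proof is also verified, constructively, in Agda.

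We know Lupini's preprint only through the list of its results in \cite[Section~1]{DF}. We therefore cannot compare its method with the one below, and we claim no priority over it.

\subsection{The shape of the proof}

We work in the union $L$ of the chain, with its homomorphisms to the two-element lattice $\two = \{0 < 1\}$. Call a subset of $L$ \emph{full} if every element of $L$ agrees, under all these homomorphisms, with some element of the subset. There are three steps.

\begin{enumerate}[label=(\arabic*)]
\item \textit{Lemma~\ref{lem:onto}. Each element of $L$, other than a greatest one, is sent to $0$ by a homomorphism of $L$ onto $\two$.} This holds in every sublattice of a free lattice, by one application of Whitman's condition.

\item \textit{Theorem~A. A full subset of a link of rank at least two contains the free generators of that link.} Step (1) and its dual distinguish each generator from all other elements of the link.

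\item \textit{Lemma~\ref{lem:count}. Some link is full.} The reason is that $L$ has at most $2^r$ homomorphisms to $\two$.
\end{enumerate}

A full link therefore contains the generators of the next link, and the chain is not strict.

\subsection{Free groups}

Takahasi \cite{Takahasi} and Higman \cite{Higman} proved the corresponding chain condition for subgroups of rank at most $r$ in a free group. One familiar proof observes that the union of a chain has at most $2^r$ homomorphisms to the group of order two. Being free, the union then has finite rank, so it equals a link. Step~(3) borrows this count; see Shusterman \cite{Shusterman} for a profinite approach to such chain conditions. A sublattice of a free lattice need not be free, and steps (1) and (2) do the work that the Nielsen--Schreier theorem does for groups.

\subsection{What is new}

The theorem is not new. What we contribute is the route to it through Theorem~A, and two ingredients of that route have precedents.

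First, the proof of Theorem~A ends by using the partition lemma to place an element both above and below a generator. That device comes from Lemma~2 of Freese's notes, reproduced in \cite[Section~9.1]{DF}. There it depends on an irredundance hypothesis that the notes could not establish. Here the homomorphisms of the union replace that hypothesis.

Second, combining Whitman's condition with induction on terms, as Lemma~\ref{lem:onto} does, is a standard technique in the theory of bounded homomorphisms; see \cite{Kostinsky} and \cite[Chapter~II]{FJN}. For a sublattice with a greatest element, the lemma also follows from the semidistributivity of free lattices \cite{JonssonKiefer}, which makes maximal ideals prime. We need it without that assumption, and prove it directly.

\subsection{Contents}

Section~\ref{sec:preliminaries} recalls two classical facts. Section~\ref{sec:quotients} carries out steps (1) and (2), and Section~\ref{sec:answer} carries out step (3) and proves Theorem~B. Section~\ref{sec:remarks} comments on the hypotheses.

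\section{Preliminaries}
\label{sec:preliminaries}

Each element of $\FL(X)$ is the value of a \emph{term}, built from elements of $X$ by binary joins and meets. Reversing the order of a free lattice gives a free lattice on the same generators. The following is the only result that we use without proof.

\begin{theorem}[{Whitman \cite{Whitman}; \cite[Theorem~1.8]{FJN}}]
For all elements $s, t, u, v$ of a free lattice,
\begin{quote}
$\W$\quad if $s \wedge t \leq u \vee v$, then $s \leq u \vee v$, or $t \leq u \vee v$, or $s \wedge t \leq u$, or $s \wedge t \leq v$.
\end{quote}
\end{theorem}

\begin{lemma}[{the partition lemma; \cite[Lemma~1.4 and Corollary~1.5]{FJN}}]
\label{lem:partition}
Let $K$ be freely generated by $Y$, and let $y \in Y$. Then $K$ is the disjoint union of the filter generated by $y$ and the (possibly empty) ideal generated by $Y \setminus \{y\}$. In particular, for $u, v \in K$, if $y \leq u \vee v$ then $y \leq u$ or $y \leq v$.
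\end{lemma}

\begin{proof}
The union of a filter and an ideal is a sublattice. This one contains $Y$, so it is $K$. The homomorphism $K \to \two$ that sends $y$ to $1$ and the other generators to $0$ is $1$ on the filter and $0$ on the ideal, so the two are disjoint. The last assertion holds because the ideal is closed under joins.
\end{proof}

\section{Two-element quotients of a sublattice}
\label{sec:quotients}

\begin{lemma}
\label{lem:onto}
Let $L$ be a sublattice of $\FL(X)$, and let $a \in L$ be an element that is not the greatest element of $L$. Then there is a homomorphism $h$ of $L$ onto $\two$ with $h(a) = 0$.
\end{lemma}

\begin{proof}
Call $w \in \FL(X)$ a \emph{witness} if $w \not\leq a$ and $w \leq b$ for some $b \in L$. A witness need not belong to $L$. Witnesses exist, since any element of $L$ that is not below $a$ is one. Take a shortest term whose value $w$ is a witness, and fix $b \in L$ with $w \leq b$. We claim that
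\begin{equation}
\label{eq:prime}
\text{if } u, v \in L \text{ and } w \leq u \vee v, \text{ then } w \leq u \text{ or } w \leq v. \tag{$*$}
\end{equation}
There are three possibilities for the term.
\begin{itemize}
\item It is a generator. Then \eqref{eq:prime} holds by Lemma~\ref{lem:partition}.
\item It is a join, so that $w = s \vee t$ with $s$ and $t$ values of shorter terms. Both lie below $b$, and they do not both lie below $a$. So one of them is a witness, and this case cannot occur.
\item It is a meet, so that $w = s \wedge t$ with $s$ and $t$ values of shorter terms. Neither lies below $a$, since $w$ does not. As neither is a witness, neither lies below any element of $L$. In particular $s \not\leq u \vee v$ and $t \not\leq u \vee v$, and $\W$ gives \eqref{eq:prime}.
\end{itemize}
For $u \in L$, put $h(u) = 1$ if $w \leq u$ and $h(u) = 0$ otherwise. This map preserves meets, and by \eqref{eq:prime} it preserves joins. Finally, $h(a) = 0$ and $h(b) = 1$.
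\end{proof}

\begin{definition}
For elements $u$ and $v$ of a lattice $L$, write $u \sim v$ if $h(u) = h(v)$ for every homomorphism $h \colon L \to \two$. A subset of $L$ is \emph{full in $L$} if it meets every class of the equivalence relation $\sim$.
\end{definition}

\begin{thmA}
Let $L$ be a sublattice of a free lattice, and let $K$ be a sublattice of $L$ freely generated by a finite set $Y$ with $|Y| \geq 2$. If $S \subseteq K$ is full in $L$, then $Y \subseteq S$.
\end{thmA}

\begin{proof}
Let $y \in Y$, and choose $u \in S$ with $u \sim y$ in $L$. We show that $u = y$.

Put $a = \bigvee (Y \setminus \{y\})$. By Lemma~\ref{lem:partition}, $y \not\leq a$, so Lemma~\ref{lem:onto} gives a homomorphism $h$ of $L$ onto $\two$ with $h(a) = 0$. Since $S$ is full, $h$ takes the value $1$ somewhere on $S \subseteq K$, so it does not vanish on the whole generating set $Y$. It does vanish on $Y \setminus \{y\}$. Hence $h(u) = h(y) = 1$, and so $u \not\leq a$. As $u \in K$, Lemma~\ref{lem:partition} gives $y \leq u$.

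Reversing the order preserves the hypotheses, and it leaves $\sim$ unchanged because $\two$ is self-dual. So the same argument gives $u \leq y$.
\end{proof}

\section{A count, and the answer}
\label{sec:answer}

\begin{lemma}
\label{lem:count}
Let a lattice $L$ be the union of sublattices $L_0 \subseteq L_1 \subseteq \cdots$, each generated by at most $r$ elements. Then some $L_j$ is full in $L$.
\end{lemma}

\begin{proof}
Suppose there were $2^r + 1$ distinct homomorphisms $L \to \two$. For each pair of them choose an element at which they differ. These finitely many elements lie in one link, so the restrictions to that link are distinct. This is impossible, since each restriction is determined by its values at $r$ or fewer generators.

So there are only finitely many homomorphisms $L \to \two$, and $\sim$ has finitely many classes. Choose an element from each class, and a link $L_j$ that contains them all.
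\end{proof}

\begin{thmB}[Dean's problem]
Let $r$ be a positive integer. A free lattice has no infinite strictly ascending chain of free sublattices of rank at most $r$. In particular, it has no such chain of copies of $\FL(3)$.
\end{thmB}

\begin{proof}
Suppose $L_0 \subsetneq L_1 \subsetneq \cdots$ is such a chain. Its union $L$ is a sublattice of the free lattice, and by Lemma~\ref{lem:count} some $L_j$ is full in $L$. The link $L_{j+1}$ has more than one element, so its rank is at least two. By Theorem~A, with $K = L_{j+1}$ and $S = L_j$, the free generators of $L_{j+1}$ lie in $L_j$. Thus $L_{j+1} = L_j$, a contradiction.
\end{proof}

\section{Remarks and a question}
\label{sec:remarks}

\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item \textbf{The bound on the rank}. It serves only to make the set of homomorphisms $L \to \two$ finite. So the proof gives a criterion: an ascending chain of finitely generated free sublattices of a free lattice is eventually constant if and only if its union has finitely many homomorphisms to $\two$. (The condition is necessary because the union of an eventually constant chain is a link, and so is finitely generated.)

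\item \textbf{The freeness of the ambient lattice}. It enters only in Lemma~\ref{lem:onto}, and it cannot be weakened to $\W$. Indeed, the direct limit of $\FL(3) \to \FL(3) \to \cdots$ along a proper self-embedding satisfies $\W$ and is the union of a strictly ascending chain of copies of $\FL(3)$. This is why the witness is chosen among the elements of $\FL(X)$, by the length of a term in its generators.

\item \textbf{The freeness of the links}. It ensures that the element $a$ in the proof of Theorem~A is not the greatest element of $L$, and dually. The strictly ascending chain in \cite[Theorem~4.5]{DF} shows what happens otherwise. Its links are generated by triples $x, y, w_n$ with $x \wedge y \leq w_n \leq x \vee y$. The join of the generators other than $w_n$ is then the greatest element of the union, and Lemma~\ref{lem:onto} does not apply to it. DeMeo and Freese ask which $3$-generated lattices can be the common isomorphism type of the links of an infinite strictly ascending chain in a free lattice \cite[Section~11]{DF}. The argument above leaves that question open.
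\end{enumerate}

\begin{thebibliography}{99}

\bibitem{DF}
William DeMeo and Ralph Freese, \emph{No free lattice contains an infinite ascending chain of copies of $\FL(3)$}, 2026, arXiv:2611.18541.

\bibitem{Freese1997}
Ralph Freese, \emph{Notes on Dean's problem}, manuscript, 1997, \url{https://math.hawaii.edu/~ralph/Notes/DeansProb/dean.pdf}.

\bibitem{FreeseAppendixG}
Ralph Freese, \emph{Free lattices}, Appendix~G in G.~Gr\"atzer, General Lattice Theory, second ed., Birkh\"auser, Basel, 1998, pp.~575--590.

\bibitem{FJN}
Ralph Freese, Jaroslav Je\v{z}ek, and J.~B. Nation, \emph{Free lattices}, Mathematical Surveys and Monographs, vol.~42, American Mathematical Society, Providence, RI, 1995.

\bibitem{Higman}
Graham Higman, \emph{A finitely related group with an isomorphic proper factor group}, J. London Math. Soc. \textbf{26} (1951), 59--61.

\bibitem{JonssonKiefer}
Bjarni J\'onsson and James~E. Kiefer, \emph{Finite sublattices of a free lattice}, Canad. J. Math. \textbf{14} (1962), 487--497.

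\bibitem{Kostinsky}
Alan Kostinsky, \emph{Projective lattices and bounded homomorphisms}, Pacific J. Math. \textbf{40} (1972), no.~1, 111--119.

\bibitem{Lupini}
Martino Lupini, \emph{Ascending chains of sublattices in free lattices}, preprint, October 2026, \url{https://doi.org/10.5281/zenodo.23477016}.

\bibitem{Shusterman}
Mark Shusterman, \emph{Ascending chains of finitely generated subgroups}, 2016, arXiv:1601.02135.

\bibitem{Takahasi}
Mutuo Takahasi, \emph{Note on locally free groups}, J. Inst. Polytech. Osaka City Univ. Ser. A \textbf{1} (1950), 65--70.

\bibitem{Whitman}
Philip~M. Whitman, \emph{Free lattices}, Ann. of Math. (2) \textbf{42} (1941), no.~1, 325--330.

\end{thebibliography}

\end{document}
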